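# Stability of multi-parameter solitons: Exact determinant criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skryabin's asymptotic determinant approach to solitons of the Hamiltonian systems $i\partial E_j/\partial z=\delta H/\delta E_j^*$ is turned into a necessary and sufficient criterion of spectral instability with no small parameter. The Hessian of the action is assumed to be bounded below and to have positive essential spectrum. The number of its negative eigenvalues and finitely many expansion coefficients define, through a bordered Hankel determinant, a region containing all unstable eigenvalues. The soliton is unstable if and only if, in some order, a bounded piece of this region detaches from the imaginary axis. It has an oscillatory instability if and only if a piece detaches from both axes. Every such piece contains a computable, nonzero number of eigenvalues, and the pieces contract geometrically, even outside the disc of convergence of the expansion. After one sharpening, the regions are optimal for the data used, apart from borderline points. For a class of one-parameter solitons the asymptotic inequality $D_1^2<4D_0D_2$ is replaced by positivity of an explicit quartic.

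PACS: 05.45.Yv, 47.20.Ky, 42.65.Tg

Key words: soliton stability, Hamiltonian systems, oscillatory instability, Hankel determinants

## I. Introduction

A soliton of a nonintegrable model can be observed only if small disturbances do not destroy it. In a Hamiltonian system a disturbance can grow monotonically, through a positive eigenvalue (*stationary* instability), or with oscillations, through a complex quartet (*oscillatory* instability). The threshold of the first mechanism is often given by the zero of $D_0=\det(\partial Q_l/\partial\kappa_{l'})$, where $Q_l$ are the invariants and $\kappa_l$ the soliton parameters [1]. The second mechanism is much harder to detect analytically.

Skryabin [2] showed that $D_0$ opens a sequence $D_0,D_1,\dots$, found by solving linear equations at zero eigenvalue, and that small eigenvalues formally obey $\sum_j(-\lambda^2)^jD_j=0$. He deduced the condition $D_1^2<4D_0D_2$ for oscillatory instability. This condition applies only near the codimension-2 point $D_0=D_1=0$. It has no error bound, and it leaves open the presence of unstable modes unrelated to the neutral ones.

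The principal later development is the Hamiltonian–Krein index theorem [3,4]. In the nondegenerate case it reads
$$k_r+2k_c+2k_i^-=p-p_Q .$$
Here $k_r$, $k_c$ and $k_i^-$ count real pairs, quartets and imaginary pairs of negative energy. The integer $p$ counts negative eigenvalues of the Hessian, and $p_Q$ counts positive eigenvalues of $\partial Q/\partial\kappa$. The formula cannot distinguish a quartet from a neutrally stable pair of negative energy. It is supplemented by lower bounds on $k_r$ [5], by perturbative results on the birth of quartets [6], and by the recent upper bounds of Hu and Shen [7] on the number of unstable eigenvalues. The Evans function [8] and the Krein matrix [9] do locate complex eigenvalues, but they require a differential equation to be solved for all $\lambda$ on a contour.

*The aim of this paper is to show that finitely many coefficients computed at $\lambda=0$, together with the integer $p$, detect every stationary and every oscillatory instability at any distance from its threshold, count the unstable eigenvalues, and enclose them rigorously.*

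The criterion is Result 4 below. Its relation to the theory of moments is described in Section IV.

## II. Model equations and symmetries

Consider the system
$$i\frac{\partial E_j}{\partial z}=\frac{\delta H}{\delta E_j^*},\qquad j=1,\dots,N, \tag{1}$$
in any number of transverse coordinates $x$. Let $H$ be invariant under $E\to\exp(i\theta\hat\Gamma_l)E$, $l=1,\dots,L$. The commuting generators $\hat\Gamma_l$ are real diagonal matrices for phase rotations and $i\partial_x$ for translations. The invariants are $Q_l=\int E^\dagger\hat\Gamma_lE\,dx$. A soliton is a solution $E=\exp(iz\sum\kappa_l\hat\Gamma_l)a$, where $a$ is a localized critical point of the action $H+\sum\kappa_lQ_l$.

We write a perturbation of $a$ as the vector $\varepsilon$ of its real and imaginary parts, so that multiplication by $i$ becomes a real skew matrix $J$. With $\langle v|w\rangle=2\int v^\dagger w\,dx$, the linearized equation is $J\partial_z\varepsilon=\hat{\mathcal H}\varepsilon$, where $\hat{\mathcal H}$ is the Hessian of the action. For a smooth soliton family, $u_l=J\hat\Gamma_la$ and $U_l=\partial a/\partial\kappa_l$ satisfy
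$$\hat{\mathcal H}u_l=0,\qquad \hat{\mathcal H}U_l=Ju_l. \tag{2}$$

Our standing assumption is that *$\hat{\mathcal H}$ is selfadjoint and bounded below, with essential spectrum in $[\beta,\infty)$ for some $\beta>0$.* This is the usual situation for bright solitons of coupled Schrödinger equations with dispersions of one sign, including moving, multi-hump and vortex solitons. Let $p$ be the number of negative eigenvalues of $\hat{\mathcal H}$ and $p_0$ the dimension of its kernel. The matrix $\partial Q/\partial\kappa$ may be singular.

Let $X$ be the form domain of $\hat{\mathcal H}$, or an invariant symmetry class in it, such as the even functions. Put
$$h(v,w)=\langle v|\hat{\mathcal H}w\rangle,\qquad \omega(v,w)=\langle v|Jw\rangle .$$
These forms are bounded on $X$, and $\omega$ is nondegenerate. Spaces are complexified when eigenvectors are discussed. Then $h$ is Hermitian and $\omega$ is skew-Hermitian. Setting $\varepsilon=\xi e^{\lambda z}$ gives
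$$h(v,\xi)=\lambda\,\omega(v,\xi)\qquad\text{for all }v\in X. \tag{3}$$
Instability means that (3) has an eigenvalue with $\operatorname{Re}\lambda>0$.

Two eigenvectors obey $(\lambda+\lambda'^*)\,\omega(\xi',\xi)=0$, and therefore
$$h(\xi',\xi)=0\qquad\text{if }\lambda+\lambda'^*\ne0. \tag{4}$$
Call an eigenvector *critical* if $h(\xi,\xi)\le0$, and let $\Lambda$ be the set of eigenvalues that have a critical eigenvector. By (4), $\Lambda$ contains every eigenvalue off the imaginary axis. It is finite, because critical vectors of distinct eigenvalues in the closed right (or left) half-plane span a subspace with $h\le0$, whose dimension is at most $p+p_0$.

Two standard facts will be used.

* Since $h$ differs from a coercive form by finite rank, it is boundedly invertible on every closed subspace on which it is nondegenerate. Such a subspace and its $h$-orthogonal complement split $X$. If $h>0$ on it, $h$ defines an equivalent Hilbert norm there.
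* By Pontryagin's theorem [10], if $h$ has a negative direction on such a subspace, then every bounded $h$-symmetric operator in the subspace has an eigenvector with $h\le0$.

## III. Exact stability analysis

### Coefficients

The expansion in [2] inverts a singular operator, so a normalization must be fixed. Choose independent real functions $g_1,\dots,g_r\in L^2$ such that $h$ is nondegenerate on
$$Y=\{y\in X:\ \langle g_l|y\rangle=0,\ l=1,\dots,r\}.$$
Then $X=Z\oplus Y$, where $Z$ is the $r$-dimensional $h$-orthogonal complement of $Y$. Two choices are of interest.

**(a)** $r=p_0$, and $Y$ contains no nonzero neutral mode. Then $Z=\ker\hat{\mathcal H}$.

**(b)** $r=p+p_0$, and the $g_l$ are the eigenfunctions of $\hat{\mathcal H}$ with nonpositive eigenvalues. Then $h>0$ on $Y$.

Define the bounded operator $T:X\to Y$ by
$$h(y,Tv)=\omega(y,v)\qquad\text{for all }y\in Y. \tag{5}$$
In other words, $\hat{\mathcal H}Tv=Jv$ up to a combination of the $g_l$. Let $\phi_0$ be a row of real basis vectors of $Z$, put $\phi_k=T^k\phi_0$, and introduce the real $r\times r$ matrices
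$$M_0=-h(\phi_0,\phi_0),\qquad M_k=\omega(\phi_0,\phi_{k-1}),\quad k\ge1 .$$
Equation (5) gives $\omega(Tv,w)=h(Tv,Tw)=-\omega(v,Tw)$. Hence $M_k^T=(-1)^kM_k$, and
$$\omega(\phi_i,\phi_j)=(-1)^iM_{i+j+1}\ \ (i,j\ge0),\qquad h(\phi_i,\phi_j)=(-1)^iM_{i+j}\ \ (i,j\ge1). \tag{6}$$
Also $h(\phi_0,\phi_j)=0$ for $j\ge1$.

Testing (3) with $Y$ gives $\xi=\phi_0c+\lambda T\xi$ with $c\in\mathbb C^r$. For $|\lambda|\,\|T\|<1$ we can iterate this relation and then test with $Z$, which gives
$$\Big(\sum_{k\ge0}\lambda^kM_k\Big)c=0. \tag{7}$$
In case (a), with $p_0=L$ and $\phi_0=(u_1,\dots,u_L)$, Eq. (2) yields $M_0=M_1=0$ and $M_2=\partial Q/\partial\kappa$. The matrices $(-1)^mM_{2m+2}$ are then the $\mathcal M^{(m)}$ from which the $D_j$ are built in [2]. In case (b) the series is, up to a scalar factor, the Taylor series of the Krein matrix [9]. Its convergence is not needed below.

### Modes seen by the coefficients

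Let $V_n$ be the span of the entries of $\phi_0,\dots,\phi_n$, and put
$$W_n=\{w\in Y:\ h(\phi_k,w)=0,\ 1\le k\le n\},\qquad W_\infty=\bigcap_nW_n .$$
By (5),
$$h(V_n,W_n)=0,\qquad \omega(V_{n-1},W_n)=0. \tag{8}$$
Write ind for the number of negative eigenvalues. We call the order $n\ge1$ *saturated* if
$$\operatorname{ind}(-M_0)+\operatorname{ind}G_n=p,\qquad G_n=\big[(-1)^iM_{i+j}\big]_{i,j=1}^n. \tag{9}$$
This says that $V_n\cap Y$ contains a maximal negative subspace of $Y$. The complement of that subspace in $Y$ is positive. Consequently $X=V_n\oplus W_n$, and $(W_n,h)$ is a Hilbert space. All higher orders are saturated as well.

Suppose that a critical vector $\xi$ lies in $Y$. Then $\lambda\neq0$, $T\xi=\xi/\lambda$ and $\omega(\phi_0,\xi)=0$. Thus $\omega(\phi_k,\xi)=0$ for all $k$, so $\xi\in W_\infty$, and no order is saturated.

Conversely, suppose that no order is saturated. The operator $T$ is $h$-skew in $Y$ and preserves $W_\infty$. If $h$ is degenerate on $W_\infty$, its null subspace there is finite-dimensional and $T$-invariant. If $h$ is nondegenerate on $W_\infty$, it has a negative direction there. Otherwise the full index of $Y$ would be attained on the closed span of the $\phi_k$, $k\geq1$, and hence on a finite span. In this second case Pontryagin's theorem applies to $iT$.

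In both cases there is a nonzero $w\in W_\infty$ with $Tw=\tau w$ and $h(w,w)\le0$. The relation $\omega(v,w)=\tau h(v,w)$ holds for $v\in Y$ by (5) and for $v\in Z$ by (8). Since $\omega$ is nondegenerate, $\tau\ne0$. So $w$ is a critical vector in $Y$.

Finally, an eigenspace of dimension at most $r$ meets $Y$ trivially if a certain minor of the scalar products with the $g_l$ is nonzero. This minor is a polynomial in $g$ that does not vanish identically. Since $\Lambda$ is finite, we obtain the following.

**Result 1.** *A saturated order exists if and only if no critical vector is orthogonal to all $g_l$. In case (a) this holds for an open dense set of $g$, provided that the nonzero points of $\Lambda$ have geometric multiplicity at most $p_0$. In case (b) every order is saturated, with no restriction on multiplicities.*

In the rest of this section $n_0$ is a saturated order and $n\ge n_0$.

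### Inclusion regions

Let $\Omega_n$ be the set of $\lambda\in\mathbb C$ for which some nonzero $\xi\in V_n$ satisfies
$$h(v,\xi)=\lambda\,\omega(v,\xi)\qquad\text{for all }v\in V_{n-1}, \tag{10}$$
$$h(\xi,\xi)\le0. \tag{11}$$
By (6), $\Omega_n$ depends only on $M_0,\dots,M_{2n}$. It is closed and semialgebraic, so it has finitely many connected components.

Take a critical vector, or a solution of (10), (11) of order $n+1$, and project it onto $V_n$ along $W_n$. By (8) the projection satisfies (10). Since $h>0$ on $W_n$, it is nonzero and satisfies (11). Hence $\Lambda\subset\Omega_{n+1}\subset\Omega_n$.

To make $\Omega_n$ explicit, let $\lambda\ne0$, write $\xi=\phi_0c+y$ with $y\in Y$, and put $b_k=h(\phi_k,\xi)$. Then $b_0=-M_0c$, and (10) becomes
$$b_{k+1}=-b_k/\lambda+(-1)^kM_{k+1}c,\qquad 0\le k<n.$$
The solution is given by the partial sums of the series (7):
$$b_k=-P_k(\lambda)c,\qquad P_k(\lambda)=(-\lambda)^{-k}\sum_{j=0}^k\lambda^jM_j .$$
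Let $P$ be the block column formed by $P_1,\dots,P_n$. If $\det G_n\ne0$, each $c$ determines exactly one $\xi$, and $h(\xi,\xi)=c^\dagger K_nc$ with
$$K_n(\lambda)=P(\lambda)^\dagger G_n^{-1}P(\lambda)-M_0. \tag{12}$$
Under (9), $G_n$ is singular only if the chain vectors are linearly dependent. One then drops the redundant vectors and uses (10), (11) directly.

**Result 2.** *The regions $\Omega_n$ are nested and contain every unstable eigenvalue. If $\det G_n\neq0$, a point $\lambda\ne0$ belongs to $\Omega_n$ exactly when the $r\times r$ matrix $K_n(\lambda)$ is not positive definite. Away from the origin, the boundary of $\Omega_n$ then lies in the set*
$$\det\begin{pmatrix}G_n&P(\lambda)\\P(\lambda)^\dagger&M_0\end{pmatrix}=0. \tag{13}$$

### Counting eigenvalues

We call a bounded component of $\Omega_n$ that lies in $\operatorname{Re}\lambda>0$ an *island*.

Let $B:V_n\to W_n$ and $S:W_n\to W_n$ be the $W_n$-components of $T$. The operator $S$ is skew-adjoint in the Hilbert space $W_n$, and $B$ vanishes on $V_{n-1}$. Put $\zeta=1/\lambda$ with $\operatorname{Re}\zeta>0$, and write $\xi=\eta+w$ with $\eta\in V_n$, $w\in W_n$. Testing (3) with $W_n$ gives $(\zeta-S)w=B\eta$. Testing it with $V_n$ then gives $F\eta=0$, where
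$$F(\lambda)=\zeta h-\omega+\Sigma(\lambda),\qquad \Sigma(\lambda)=B^\dagger(\zeta-S)^{-1}B. \tag{14}$$
Here $h$ and $\omega$ denote the matrices of the forms in a basis of $V_n$. The elimination uses analytic invertible triangular factors. Therefore the unstable eigenvalues are the zeros of $\det F$, and their algebraic multiplicities are the orders of the zeros.

Call an analytic matrix function $\Sigma$ in the right half-plane *admissible* if $\Sigma+\Sigma^\dagger\ge0$ and both $\Sigma$ and $\Sigma^\dagger$ vanish on $V_{n-1}$. The function in (14) is admissible. For any admissible $\Sigma$, a null vector $\eta$ of $\zeta h-\omega+\Sigma$ satisfies (10), and
$$\operatorname{Re}\zeta\;h(\eta,\eta)=-\operatorname{Re}\,\eta^\dagger\Sigma\eta\le0 .$$
So all zeros of the determinant lie in $\Omega_n$.

Separate an island from the rest of $\Omega_n$ by a contour in the right half-plane. The admissible functions form a convex set, and no zero can cross the contour. By the argument principle, the number of zeros in the island is the same for all admissible $\Sigma$.

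To find this number, take $\Sigma=s\Pi$, where $\Pi\ge0$ has kernel $V_{n-1}$, and let $s\to+\infty$. The determinant divided by $s^{\operatorname{rank}\Pi}$ converges locally uniformly. Up to a nonzero constant and a power of $\lambda$, its limit is
$$d_{n-1}(\lambda)=\det\,(h-\lambda\omega)\big|_{V_{n-1}}, \tag{15}$$
whose entries are given by (6). A zero of $d_{n-1}$ with $\operatorname{Re}\lambda>0$ has a null vector with $h=0$, and so lies in $\Omega_n$. Thus $d_{n-1}$ does not vanish on the contour, and it has the same number of zeros in the island.

This number is positive. Take a point $\lambda_1$ of the island and its vector $\xi$. If $\xi\in V_{n-1}$, then $d_{n-1}(\lambda_1)=0$. Otherwise choose a coordinate column $e$ orthogonal to $V_{n-1}$ with $e^\dagger\xi=1$, and put $f=(\lambda_1^{-1}h-\omega)\xi$. By (10) and (11), $f$ is orthogonal to $V_{n-1}$ and $\operatorname{Re}f^\dagger\xi\le0$. The constant matrix
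$$\Sigma=ef^\dagger-fe^\dagger-(f^\dagger\xi)\,ee^\dagger$$
is therefore admissible. It satisfies $\Sigma\xi=-f$, so the corresponding determinant vanishes at $\lambda_1$.

**Result 3.** *Every island of $\Omega_n$ contains an eigenvalue of the soliton. Counted with algebraic multiplicity, the number of eigenvalues in the island equals the number of roots of the polynomial $d_{n-1}$ in it.*

### The criterion

It remains to show that every instability produces an island. Let $\lambda_n\in\Omega_n$ tend to $\lambda\in\mathbb C\cup\{\infty\}$ along a subsequence. Write the corresponding vectors as $\xi_n=\eta_n+w_n$, with $\eta_n\in V_{n_0}$ and $w_n\in W_{n_0}$. By (11), $h(w_n,w_n)\le-h(\eta_n,\eta_n)$. We may therefore normalize $|\eta_n|=1$, and the $w_n$ are then bounded.

Along a further subsequence $\eta_n$ converges and $w_n$ converges weakly. The limit $\xi$ is nonzero, and $h(\xi,\xi)\le0$ by weak lower semicontinuity of the norm in $W_{n_0}$.

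The equality $h(v,\xi_n)=\lambda_n\omega(v,\xi_n)$ holds for each $v\in\bigcup_kV_k$ once $n$ is large. It also holds for $v\in W_\infty$, where both sides vanish by (8). These two subspaces span a dense subspace of $X$, since $W_\infty$ is the orthogonal complement of $\bigcup_k(V_k\cap W_{n_0})$ in $W_{n_0}$.

If $\lambda=\infty$, the limit gives $\omega(v,\xi)=0$ for all $v$, which is impossible. Hence $\xi$ solves (3), and $\lambda\in\Lambda$. So every neighbourhood of the finite set $\Lambda$ contains $\Omega_n$ for large $n$. Together with Results 2 and 3, this proves the main statement.

**Result 4.** *The soliton is unstable if and only if some $\Omega_n$ has an island. It has an oscillatory instability if and only if some $\Omega_n$ has an island that does not meet the real axis. For all large $n$ the islands correspond one-to-one to the distinct unstable eigenvalues, and Result 3 then gives $k_r$ and $k_c$ separately. Moreover, $\bigcap_n\Omega_n=\Lambda$.*

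### Rate of contraction

Take $B$, $S$ and $F$ at the fixed order $n_0$, and put $R=(\zeta-S)^{-1}$. Since $V_{n+1}=V_n+TV_n$, we have $V_{n_0+k}=V_{n_0}\oplus\mathcal K_k$, where $\mathcal K_k$ is spanned by the ranges of $S^jB$, $j<k$. Let $\delta_k$ be the larger of the norms of $R^\dagger B$ and $R^\dagger RB$ after projection onto the orthogonal complement of $\mathcal K_k$.

Let $\lambda\in\Omega_{n_0+k+1}$, $\operatorname{Re}\lambda>0$, with vector $\xi=\eta+w$, $|\eta|=1$. Equation (10) says that $f=(\zeta-S)w-B\eta$ is orthogonal to $\mathcal K_k$ and that $F\eta=-B^\dagger Rf$. Hence
$$|F\eta|\le\delta_k\|f\|,\qquad |h(RB\eta,Rf)|\le\delta_k\|f\| .$$
The identity $R+R^\dagger=2\operatorname{Re}\zeta\,R^\dagger R$ gives
$$\operatorname{Re}\,\eta^\dagger F\eta=\operatorname{Re}\zeta\,\big(h(\eta,\eta)+\|RB\eta\|^2\big).$$
Substituting $w=RB\eta+Rf$ into (11), we find $\|Rf\|^2\le(2+1/\operatorname{Re}\zeta)\,\delta_k\|f\|$. Also $\|f\|\le(|\zeta|+\|S\|)\|Rf\|$. Therefore, unless $\lambda$ is an eigenvalue,
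$$1\le\|F(\lambda)^{-1}\|\,(|\zeta|+\|S\|)^2\,(2+1/\operatorname{Re}\zeta)\,\delta_k^2. \tag{16}$$

By the spectral theorem, $\delta_k$ is at most $\|B\|$ times the error of approximating the functions $(\zeta^*+\mu)^{-1}$ and $(\zeta^*+\mu)^{-1}(\zeta-\mu)^{-1}$ on the spectrum of $S$ by polynomials in $\mu$ of degree less than $k$. We use Bernstein's theorem [11]. It states that a function analytic and bounded by $C$ in the ellipse with foci $\pm1$ and sum of semiaxes $\rho>1$ is approximated on $[-1,1]$, in degree $k$, to within $2C\rho^{-k}/(\rho-1)$.

For $0<\beta'<\beta$, the bound $|\omega(w,w)|\le\langle w|w\rangle\le h(w,w)/\beta'$ holds on a subspace of finite codimension. So the spectrum of $S$ lies in $i[-1/\beta',1/\beta']$, apart from finitely many points. These points are removed by interpolating at them and dividing by the polynomial that vanishes there, which does not change the poles of the two functions. Near an unstable eigenvalue $\lambda_0$ we thus have $\delta_k\le C\varrho^k$ for any
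$$\varrho>\varrho_0=\frac{|\lambda_0|}{\big|\beta+\sqrt{\beta^2+\lambda_0^2}\,\big|}. \tag{17}$$
The root has positive real part, so $\varrho_0<1$. In the same neighbourhood $\|F^{-1}\|\le C|\lambda-\lambda_0|^{-\nu}$, where $\nu$ is the length of the longest Jordan chain at $\lambda_0$. Inequality (16) now bounds $|\lambda-\lambda_0|$.

For a stable soliton, the group generated by $\hat{\mathcal A}=J^{-1}\hat{\mathcal H}$ grows at most polynomially in $X$, by the exponential trichotomy of Lin and Zeng [4, Theorem 2.2]. Thus $\|(\hat{\mathcal A}-\lambda)^{-1}\|$ is bounded by a power of $1/\sigma$ for small $\sigma=\operatorname{Re}\lambda>0$. For bounded $\lambda$ the same is true of $F^{-1}$, which is a block of the operator
$$\lambda(\hat{\mathcal H}-\lambda J)^{-1}=\lambda\big[1+(\lambda-1)(\hat{\mathcal A}-\lambda)^{-1}\big](\hat{\mathcal H}-J)^{-1}$$
from the dual of $X$ to $X$. An ellipse of width proportional to $\sigma$ gives $\delta_k\le C\sigma^{-3}e^{-c\sigma k}$ with $c>0$. Then (16) forces $\sigma\le C\ln k/k$.

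**Result 5.** *The island around an unstable eigenvalue $\lambda_0$ has diameter $O(\varrho^{2n/\nu})$ for every $\varrho>\varrho_0$, however large $|\lambda_0|$ is. For a stable soliton, the upper bound $\max_{\Omega_n}\operatorname{Re}\lambda$ on the growth rate is $O(\ln n/n)$.*

### Optimality

If $\xi$ is an eigenvector with $\lambda\ne0$, then (4) with $\xi'=\xi^*$ gives $h(\xi^*,\xi)=0$. For a critical vector, $h$ is therefore nonpositive on the real span $\Xi$ of $\operatorname{Re}\xi$ and $\operatorname{Im}\xi$. Projection onto $V_n$ preserves this property. So the inclusion remains valid when (11) is sharpened to
$$h(\xi,\xi)+|h(\xi^*,\xi)|\le0. \tag{18}$$

Conversely, let $\operatorname{Re}\lambda\ne0$ and let $\xi$ solve (10). Suppose that (18) is strict if $\lambda$ is nonreal, and that $\xi$ is real with $h(\xi,\xi)<0$ if $\lambda$ is real. Call such a point $\lambda$ *strictly allowed*. Then $h<0$ on $\Xi$. Let $\Theta$ be the real linear map of $\Xi$ with $\Theta\xi=\xi/\lambda$.

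Adjoin to $V_n$ an orthogonal copy $\Xi'$ of $\Xi$, carrying the positive form $-h$, and call the resulting form $\tilde h$. It vanishes on the diagonal $\tilde\Xi=\{y+y':y\in\Xi\}$, and $\tilde\Xi\cap V_{n-1}=0$. Transfer $\Theta$ to $\tilde\Xi$ and prescribe
$$\tilde\omega(v,\eta+y')=\omega(v,\eta)\quad(v\in V_{n-1},\ \eta\in V_n,\ y'\in\Xi'),$$
$$\tilde\omega(\,\cdot\,,\tilde y)=\tilde h(\,\cdot\,,\Theta\tilde y)\quad(\tilde y\in\tilde\Xi).$$
The two rules agree on $V_{n-1}\times\tilde\Xi$ by (10), and the second gives zero on $\tilde\Xi\times\tilde\Xi$. They therefore extend to a real skew form $\tilde\omega$.

The null space $\mathcal N$ of $\tilde\omega$ meets $V_{n-1}\oplus\tilde\Xi$ trivially. Indeed, pairing with $\Xi'$ shows that the $\tilde\Xi$-component of a common vector is zero. The remaining component is $\omega$-orthogonal to $V_n$ and, by (8), to $W_n$, so it is zero too.

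Choose a projection $\pi$ onto $\mathcal N$ that annihilates $V_{n-1}\oplus\tilde\Xi$. Adjoin a further $\tilde h$-orthogonal Euclidean copy $\mathcal N'$ of $\mathcal N$. For $v$ in the previous space and $w'\in\mathcal N'$ put $\tilde\omega(v,w')=\pi v\cdot w'$, and put $\tilde\omega=0$ on $\mathcal N'\times\mathcal N'$. Pairing a null vector first with $\mathcal N$ and then with $\mathcal N'$ shows that $\tilde\omega$ is now nondegenerate.

Include all the added directions in $Y$. They are positive, so $p$ and $p_0$ are unchanged. The first rule preserves the chain $\phi_0,\dots,\phi_n$, and hence $M_0,\dots,M_{2n}$. The second rule makes $\xi+\xi'$ an eigenvector with eigenvalue $\lambda$.

**Result 6.** *Every strictly allowed point is an eigenvalue of a real linear Hamiltonian system with the same $p$, $p_0$ and $M_0,\dots,M_{2n}$. No general criterion based on these data can exclude it.*

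In particular, suppose that $\det G_n\ne0$ and the soliton has an imaginary eigenvalue of negative energy. Then (18) is strict there, and by continuity at nearby points. Stability of such a soliton cannot be inferred from these finite data, whereas every instability is proved in some finite order.

## IV. Discussion

We now specialize to choice (a) and compare with earlier results.

### Two-parameter solitons

Only even coefficients are kept in [2]. This is justified if an involution, such as $\varepsilon(x)\to\varepsilon^*(-x)$ in complex notation, preserves $h$ and $Y$ and changes the signs of $\omega$ and $\phi_0$. It then anticommutes with $T$, so the odd $M_k$ vanish. In general $M_3$ is only antisymmetric, and expansion of the determinant in (7) adds $-(M_3)_{12}^2$ to the expression for $D_1$ in [2]. Results 1–6 do not require this symmetry.

### One-parameter solitons

For $p_0=L=1$ the odd coefficients vanish and $D_j=(-1)^jM_{2j+2}$. As a first illustration, let $p=1$, $D_0<0$ and $D_1^2>D_0D_2$. The order $n=3$ is then saturated, $D_1<0$, and $P=(0,D_0,-D_0/\lambda)^T$. Equation (12) gives
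$$|\lambda|^2\le\frac{D_0D_1}{D_1^2-D_0D_2}$$
for every unstable eigenvalue. This rigorous bound corresponds to the asymptotic formula $\lambda^2\approx D_0/D_1$.

For oscillatory instability, consider a real soliton with $\hat{\mathcal H}=\operatorname{diag}(\hat L_+,\hat L_-)$, where the neutral mode and $g$ belong to the second block. Assume that $D_0\ne0$ and that $\hat L_-$ has exactly one negative eigenvalue. The index of $\hat L_+$ is arbitrary, and (9) is not required.

The operator $T$ interchanges the two blocks. Let $Y_-$ be the second block of $Y$. The vectors $y_j=(-1)^j\phi_{2j+2}\in Y_-$ satisfy $h(y_i,y_j)=-D_{i+j+1}$. Write $\xi=\xi_++\phi_0c+y$, with $\xi_+$ in the first block and $y\in Y_-$. For $\lambda\ne0$, problem (3) is equivalent to
$$\xi_+=\lambda T(\phi_0c+y),\qquad y=\lambda T\xi_+,\qquad D_0c+h(y_0,y)=0 .$$
Eliminating $\xi_+$ and $c$ gives
$$\hat Cy=ty,\qquad t=-\lambda^{-2},\qquad \hat Cy\equiv-T^2y+y_0\,h(y_0,y)/D_0 .$$
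The operator $\hat C$ is bounded and $h$-symmetric in $Y_-$.

For real $t$ put $\pi_j(t)=\sum_{k=0}^jD_kt^{j-k}$ and
$$\Delta_m(t)=(-1)^m\det\begin{pmatrix}[D_{i+j+1}]_{i,j=0}^m&[\pi_i(t)]_{i=0}^m\\ [\pi_j(t)]_{j=0}^m&0\end{pmatrix}.$$
The vectors $e_j=(\hat C-t)y_j=y_{j+1}-ty_j-(D_{j+1}/D_0)y_0$ define a unit triangular change from $(y_0,\dots,y_m)$ to $(y_0,e_0,\dots,e_{m-1})$. It turns the border into $(D_0,0,\dots,0)$, so
$$\Delta_m(t)=-D_0^2\,\det\big[h(e_i,e_j)\big]_{i,j=0}^{m-1}. \tag{19}$$

If $\Delta_m(t)>0$, the range of $\hat C-t$ contains a negative vector. An eigenvector with eigenvalue $t$ is orthogonal to this vector, and is therefore positive, because $Y_-$ has only one negative direction. Pontryagin's theorem supplies an eigenvector with $h\le0$. If $\Delta_m>0$ on the whole real line, its eigenvalue must be nonreal, and then $\lambda^2$ is nonreal too.

Conversely, let $\hat C$ have a nonreal eigenvalue with eigenvector $y$. The real plane $\Xi$ generated by $y$ is invariant. The form $h$ is indefinite on it, since $h(y,y)=0$ and $h$ cannot vanish on a plane in $Y_-$. The complement of $\Xi$ is positive and carries only real spectrum. By Runge's theorem, the projection onto $\Xi$ is a limit of polynomials in $\hat C$.

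If $\langle g|\xi\rangle\ne0$, then $h(y_0,y)=-D_0c\ne0$, so $\Xi$ lies in the closed span of the $y_j$. The operators $(\hat C-t)/\sqrt{1+t^2}$, $-\infty\le t\le\infty$, form a compact family, and each maps $\Xi$ onto itself. For large $m$ the span of $e_0,\dots,e_{m-1}$ therefore contains a negative vector for every real $t$. If the $y_j$ are independent, the Gram determinant in (19) is then negative.

**Result 7.** *In this setting the soliton has an oscillatory instability if some $\Delta_m$ is positive on the real line. Conversely, if there is an oscillatory unstable mode with $\langle g|\xi\rangle\neq0$ and the $y_j$ are linearly independent, then $\Delta_m$ is positive on the real line for all large $m$.*

For $m=2$ the condition concerns a quartic in $t$:
$$\begin{vmatrix}D_1&D_2&D_3&\pi_0\\D_2&D_3&D_4&\pi_1\\D_3&D_4&D_5&\pi_2\\\pi_0&\pi_1&\pi_2&0\end{vmatrix}>0\quad\text{for all real }t, \tag{20}$$
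where $\pi_0=D_0$, $\pi_1=D_0t+D_1$ and $\pi_2=D_0t^2+D_1t+D_2$.

Now impose the scaling of [2], namely $D_0=\epsilon^4\bar D_0$ and $D_1=\epsilon^2\bar D_1$, with $D_2$ tending to a nonzero limit and $D_3,D_4,D_5$ bounded. For $t=\tau/\epsilon^2$,
$$\Delta_2=D_2^2\,(\bar D_0\tau^2+\bar D_1\tau+D_2)^2+O\big(\epsilon^2(1+\tau^4)\big).$$
Thus (20) holds for small $\epsilon$ whenever $\bar D_1^2<4\bar D_0D_2$ in the limit. Skryabin's inequality is the threshold limit of (20).

### An example

The point $D_0=D_1=0$ does occur in a cubic system of the form (1). On the line, put $A_2=E_2/\sqrt\gamma$ and $A_1=E_1-\alpha A_2$, with $\alpha,\gamma>0$, and let
$$H=\int\Big[|\partial_xA_1|^2+|\partial_xA_2|^2+|A_1|^2+\tfrac12|A_2|^2-|A_1|^4-2(\operatorname{Im}A_1^*A_2)^2\Big]dx .$$
In the variables $A$, the invariant $Q=\int|E|^2dx$ and the form $\omega$ acquire the weight matrix
$$\begin{pmatrix}1&\alpha\\\alpha&\alpha^2+\gamma\end{pmatrix}.$$
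At $\kappa=0$ there is the soliton $A=(s,0)$, $s=\operatorname{sech}x$. With $\ell=-\partial_x^2+1-2s^2$,
$$\hat L_+=\operatorname{diag}\big(-\partial_x^2+1-6s^2,\ -\partial_x^2+\tfrac12\big),\qquad \hat L_-=\operatorname{diag}\big(\ell,\ \ell-\tfrac12\big).$$
Here $\ell s=0$, and $\ell\ge1$ on the complement of $s$. On even functions each of $\hat L_\pm$ has one negative eigenvalue, $\hat L_+$ is invertible, and $p_0=1$. Define $Y$ by requiring the perturbation of $\operatorname{Im}A_1$ to be orthogonal to $s$. All $D_j$ are then polynomials in $\alpha$ and $\gamma$.

Put $\chi=(s+xs')/2$, $\psi=(\tfrac12-\partial_x^2)^{-1}s>0$ and $q=\int s\psi\,dx$. Then $\phi_1=(\chi,-\alpha\psi)$ and
$$D_0=1-2\alpha^2q .$$
At $\alpha_0=(2q)^{-1/2}$ the function $f=\chi-\alpha_0^2\psi$ is orthogonal to $s$. It is nonzero, being negative for large $|x|$. At this value of $\alpha$,
$$-\tfrac12D_1=\int f\,\ell^{-1}f\,dx+\alpha_0^2\int(f-\gamma\psi)(\ell-\tfrac12)^{-1}(f-\gamma\psi)\,dx .$$

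The right side is a quadratic in $\gamma$ that is positive at $\gamma=0$. To find the sign of its leading coefficient, note that $\int\psi^2dx\le2q$, and that the Cauchy–Schwarz inequality gives
$$q\ge\frac{(\int s^2dx)^2}{\int(s^2/2+s'^2)\,dx}=\frac{12}5 .$$
Splitting $\psi$ along $s$ and its complement, we obtain
$$\int\psi\,(\ell-\tfrac12)^{-1}\psi\,dx\le-q^2+2\Big(\int\psi^2dx-\frac{q^2}2\Big)\le4q-2q^2<0 .$$
Hence $D_1$ has a simple root $\gamma_0>0$. Since $D_0$ depends only on $\alpha$ and has a simple root at $\alpha_0$, the pair $(D_0,D_1)$ gives local coordinates near $(\alpha_0,\gamma_0)$.

At that point $\phi_0,\dots,\phi_5$ form a Jordan chain, so $\phi_1$ and $\phi_3$ are independent. Their Gram matrix is $\operatorname{diag}(0,-D_2)$. The form of $\hat L_+$ cannot be nonpositive on a plane, so $D_2<0$.

Consequently (20) holds along every curve $D_0=\epsilon^4\bar D_0$, $D_1=\epsilon^2\bar D_1$ with $\bar D_1^2<4\bar D_0D_2$, for small $\epsilon\neq0$. These solitons have a complex quartet. The index theorem gives only $k_r+2k_c+2k_i^-=2$ for them, which is also compatible with stability.

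### Related work and open problems

Nested regions determined by moments go back to Weyl's discs [12], and the indefinite moment problem to Krein and Langer [13]. The continuity argument behind Result 3 is modelled on the one for Gershgorin's discs. Handy [14] enclosed complex eigenvalues of Schrödinger operators with polynomial potentials by a different use of Hankel positivity.

The closest operator-theoretic results are the convergence theorems for Padé approximants of generalized Nevanlinna functions [15] and for truncated Jacobi matrices with one negative square [16]. For a simple eigenvalue, Derevyagin, Perotti and Wojtylak [16] obtained a geometric rate of the type (17). Those theorems concern the limit of approximate eigenvalues. The additions here are guaranteed regions and counts at finite order, their completeness and optimality, and validity for any number of parameters and negative directions.

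Gap solitons of Dirac type, whose Hessian is unbounded below, are not covered. All conclusions concern the spectrum, and the nonlinear dynamics near $D_0=D_1=0$ is not addressed. The example above provides an explicit model in which to study it.

## V. Summary

For Hamiltonian solitons with a semibounded, essentially positive Hessian, the coefficients of the expansion at $\lambda=0$ determine all unstable eigenvalues once the normalization is suitably chosen. Together with the number of negative eigenvalues of the Hessian, they give a necessary and sufficient criterion for instability and, separately, for oscillatory instability. Every instability is established in a finite order, with an exact count of eigenvalues and with enclosures that contract geometrically. The asymptotic condition $D_1^2<4D_0D_2$ is recovered as a limit of the quartic condition (20).

## References

[1] N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973); M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. **94**, 308 (1990).

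[2] D. V. Skryabin, Physica D **139**, 186 (2000); arXiv:patt-sol/9906003.

[3] T. Kapitula, P. G. Kevrekidis and B. Sandstede, Physica D **195**, 263 (2004); D. E. Pelinovsky, Proc. R. Soc. A **461**, 783 (2005); M. Chugunova and D. Pelinovsky, J. Math. Phys. **51**, 052901 (2010).

[4] Z. Lin and C. Zeng, Mem. Amer. Math. Soc. **275**, no. 1347 (2022).

[5] C. K. R. T. Jones, Ergodic Theory Dynam. Systems **8**\*, 119 (1988); M. Grillakis, Comm. Pure Appl. Math. **41**, 747 (1988).

[6] M. Grillakis, Comm. Pure Appl. Math. **43**, 299 (1990); S. Cuccagna, D. Pelinovsky and V. Vougalter, Comm. Pure Appl. Math. **58**, 1 (2005).

[7] X. Hu and H. Shen, arXiv:2612.29027.

[8] R. L. Pego and M. I. Weinstein, Phil. Trans. R. Soc. Lond. A **340**, 47 (1992).

[9] T. Kapitula, Indiana Univ. Math. J. **59**, 1245 (2010); T. Kapitula, R. Parker and B. Sandstede, arXiv:1909.06411.

[10] L. S. Pontryagin, Izv. Akad. Nauk SSSR Ser. Mat. **8**, 243 (1944).

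[11] L. N. Trefethen, *Approximation Theory and Approximation Practice* (SIAM, 2013), Theorem 8.2.

[12] N. I. Akhiezer, *The Classical Moment Problem* (Oliver and Boyd, 1965).

[13] M. G. Krein and H. Langer, Beiträge Anal. **14**, 25 (1979).

[14] C. R. Handy, arXiv:math-ph/0104036.

[15] M. S. Derevyagin and V. A. Derkach, Trans. Moscow Math. Soc. **68**, 119 (2007).

[16] M. Derevyagin, L. Perotti and M. Wojtylak, arXiv:1503.04314.
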